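\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\what}{\widehat}
\newcommand{\SSi}{\mathbf{S}}
\newcommand{\SOm}{\mathbb{S}(\Omega)}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{|\mathcal{H}|}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tD}{\widetilde{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[The Dirac operator on untrapped boundaries]{The Dirac operator on untrapped boundaries with a nonpositive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

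\begin{abstract}
We prove a sharp lower bound for the Dirac spectrum of the untrapped boundary of a compact spin initial data set which satisfies the dominant energy condition with a cosmological constant $\Lambda\leq 0$. The dimension is arbitrary, apparent horizons are allowed, and the equality case is characterized. We deduce a rigidity theorem for data with spherical boundary and upper bounds for the mean curvature vector.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma^n$ be the boundary of a compact Riemannian spin manifold with scalar curvature $R\geq -n(n+1)\kappa^2$, where $\kappa\geq 0$, and suppose that its mean curvature satisfies $H\geq n\kappa$. Hijazi, Montiel and Zhang \cite{HMZ} for $\kappa=0$, and Hijazi, Montiel and Rold\'an \cite{HMRo} for $\kappa>0$, showed that the smallest absolute value $\lambda_1(D^\Sigma)$ of an eigenvalue of the Dirac operator of $\Sigma$ obeys
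\begin{equation}\label{riem}
\lambda_1(D^\Sigma)^2\geq\frac14\inf_\Sigma\big(H^2-n^2\kappa^2\big).
\end{equation}
In \cite{R1}, Raulot found a spacetime version of this bound. If an untrapped surface with mean curvature vector $\mathcal H$ bounds a three-dimensional initial data set which satisfies the dominant energy condition and contains no apparent horizon, then
\begin{equation}\label{raulot}
\lambda_1(D^\Sigma)\geq\frac12\inf_\Sigma\HH.
\end{equation}
Under the same hypotheses, Hijazi, Montiel and Raulot \cite{HMR1} refined (\ref{raulot}) to an integral inequality. Recently Raulot \cite{R2} removed the assumption on horizons and proved (\ref{raulot}), with rigidity, for spin data of dimension three to seven. In arbitrary dimension, Chow obtained the bound for the hyperspherical radius that (\ref{raulot}) would imply \cite{C1}, and the Liu--Yau inequality for boundaries isometric to strictly convex Euclidean hypersurfaces \cite{C2}. In all these spacetime results the cosmological constant is zero.

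\medskip

In this paper we prove an estimate which holds in every dimension and for every nonpositive cosmological constant, and which contains both (\ref{riem}) and (\ref{raulot}). For a negative cosmological constant it is, to our knowledge, new even for surfaces.

\subsection{The main estimate}

By an {\it initial data set} we mean a smooth compact connected Riemannian manifold $(\Omega^{n+1},g)$, $n\geq1$, with nonempty boundary $\Sigma$, together with a symmetric $2$-tensor $K$. For a spacelike hypersurface of a spacetime $\mathcal E$ with future unit normal $e_0$, one takes $K(X,Y)=g_{\mathcal E}(\nabla^{\mathcal E}_Xe_0,Y)$. We put
$$
\mu=\frac12\big(R-|K|^2+(\Tr K)^2\big),\qquad J=\dv\big(K-(\Tr K)g\big),
$$
where $\dv$ is the trace of the covariant derivative. Given $\kappa\geq0$, the dominant energy condition for the Einstein equations with cosmological constant $\Lambda=-n(n+1)\kappa^2/2$ is
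\begin{equation}\label{dec}
\mu+\frac{n(n+1)}{2}\kappa^2\geq|J|.
\end{equation}
It becomes weaker as $\kappa$ increases, and every initial data set satisfies it for some $\kappa$.

Let $N$ be the inward unit normal of $\Sigma$, let $H$ be the trace of $-\nabla N$ on $T\Sigma$, and let $P=\Tr_\Sigma K$. The boundary is {\it untrapped} if $H>|P|$. Its mean curvature vector then has length $\HH=\sqrt{H^2-P^2}>0$.

The extremal data are the following. We call a spin initial data set a {\it $\kappa$-model} if there are a Riemannian metric $\what g$ on $\Omega$ and a function $u\in C^\infty(\Omega)$, with $u_{|\Sigma}=0$ and $\kappa|u|<\pi/2$, such that:
\begin{enumerate}
\item $(\Omega,\what g)$ carries a nonzero spinor field $\Phi$ with $\what\nabla_X\Phi=\pm\frac{i\kappa}{2}\what\gamma(X)\Phi$ for all $X$;
\item $g$ and $K$ are the metric and the second fundamental form induced on the graph $\{t=u\}$ by the Lorentzian metric $-dt^2+\cos^2(\kappa t)\,\what g$.
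\end{enumerate}
The first condition forces $\Ric_{\what g}=-n\kappa^2\what g$. If $\what g$ has constant curvature, as it must when $n\leq2$, the spacetime in the second condition is locally anti-de Sitter space, or Minkowski space if $\kappa=0$.

\begin{theorem}\label{main}
Let $(\Omega^{n+1},g,K)$, $n\geq1$, be a spin initial data set which satisfies (\ref{dec}) and has untrapped boundary. Then every connected component $\Sigma_0$ of the boundary, with its induced spin structure, satisfies
\begin{equation}\label{eigen}
\lambda_1(D^{\Sigma_0})^2\geq\frac14\inf_{\Sigma_0}\Big(H^2-(\Tr_\Sigma K)^2-n^2\kappa^2\Big).
\end{equation}
Equality holds if and only if $(\Omega,g,K)$ is a $\kappa$-model and $\HH$ is constant on $\Sigma_0$. In that case the boundary is connected.
\end{theorem}

We derive this from an integral inequality which uses the function $\HH$ and not only its infimum. Let $\SSi$ be the restriction to $\Sigma$ of the spinor bundle of $\Omega$, let $D^\SSi$ be its Dirac operator (see Section \ref{prelim}), and for $a\in\mathbb R$ set
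$$
D_a=D^\SSi+\frac a2\,i\gamma(N).
$$

\begin{theorem}\label{integral}
Let $(\Omega,g,K)$ be as in Theorem \ref{main}, and let $a\in\mathbb R$ and $b\geq0$ satisfy $a^2+b^2\geq n^2\kappa^2$. Then, for all $\varphi\in\Gamma(\SSi)$,
\begin{equation}\label{holo}
\int_\Sigma\frac{|D_a\varphi|^2}{\HH+b}\geq\frac14\int_\Sigma\big(\HH-b\big)|\varphi|^2.
\end{equation}
For $(a,b)=(n\kappa,0)$, some $\varphi\neq0$ achieves equality if and only if $(\Omega,g,K)$ is a $\kappa$-model, and then $\Sigma$ is connected.
\end{theorem}

As applications we obtain a rigidity theorem for hypersurfaces of anti-de Sitter space with spherical boundary (Corollary \ref{sphere}), intrinsic bounds for the minimum and the integral of $\HH$ (Corollary \ref{fillin}), and an inequality of Liu--Yau type (Corollary \ref{liuyau}).

\medskip

Let us describe the proof. The arguments of \cite{R1,HMR1,R2} follow Schoen--Yau \cite{SY} and Liu--Yau \cite{LY}. They pass to the graph of a solution of the Jang equation \cite{Jang}, on which $R\geq2|X|^2-2\dv X$ for some vector field $X$. When $\kappa>0$, the spinorial Reilly formula on this graph acquires a multiple of $\kappa\<i\gamma(X)\psi,\psi\>$, which has no sign. The Jang reductions proposed for anti-de Sitter data in \cite{CK,Meco} use a warping factor and lead to coupled systems.

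We keep the metric $g$ and change the Dirac equation instead. For a vector field $v$ with $|v|<1$, the solutions of a {\it tilted} Dirac--Witten equation $\tD\psi=T\tn_v\psi$ still make the bulk term in Witten's identity nonnegative. To a function $u$ we attach such a vector field and an involution $E$ of the spinor bundle. The main observation (Lemma \ref{key}) is that $E$ anticommutes with the tilted operator exactly when $u$ solves one scalar equation of Jang type. We can then impose $E\psi=\psi$, and this removes the normal connection of $\Sigma$ from the boundary term.

To solve the scalar equation we add the capillarity term $\varepsilon u$ of \cite{SY}. As in Brendle--Wang \cite{BW} and Chow \cite{C2}, we work with the regularized solutions, which are smooth in every dimension. For our equation they are bounded independently of $\varepsilon$. The resulting error is therefore uniformly small, and a slight increase of $\kappa$ absorbs it. No analysis of horizons is needed.

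\begin{remark}
{\rm For $K=0$ and $b=0$, inequality (\ref{holo}) is due to Hijazi--Montiel \cite{HM} if $a=0$ and to Hijazi--Montiel--Raulot \cite{HMR2} if $a\neq0$. For $n=2$ and $a=b=0$, in the absence of horizons, it is the result of \cite{HMR1}. For $\kappa=0$ and $2\leq n\leq6$, inequality (\ref{eigen}) is that of \cite{R2}. The case $\kappa>0$ does not follow from the case $\kappa=0$ by passing to $K\pm\kappa g$: this adds the term $\pm n\kappa\Tr K$ to the left side of (\ref{dec}), and it replaces $P^2+n^2\kappa^2$ by $(P\pm n\kappa)^2$ in (\ref{eigen}).}
\end{remark}

\section{A boundary estimate for a tilted Dirac--Witten operator}

\subsection{Preliminaries}\label{prelim}

Let $(\Omega^{n+1},g,K)$ be a spin initial data set, with spinor bundle $\SOm$, spin connection $\nabla$ and Clifford multiplication $\gamma$. Thus $\gamma(X)$ is skew-Hermitian and $\gamma(X)^2=-|X|^2$. We use $g$ to identify vectors with one-forms and $2$-tensors with endomorphisms. On $\SSi=\SOm_{|\Sigma}$ we have the operator
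\begin{equation}\label{DS}
D^\SSi=\frac H2-\gamma(N)\sum_{i=1}^n\gamma(e_i)\nabla_{e_i},
\end{equation}
where $e_1,\dots,e_n$ is an orthonormal frame of $T\Sigma$. The following facts are standard (see \cite{HMZ,HMR1}). The operator $D^\SSi$ is self-adjoint and anticommutes with $\gamma(N)$. It is isomorphic to $D^\Sigma$ for even $n$, with $\pm i\gamma(N)$ acting as the chirality, and to $D^\Sigma\oplus-D^\Sigma$ for odd $n$, with $\gamma(N)$ exchanging the summands. In particular
\begin{equation}\label{Da}
D_a^2=(D^\SSi)^2+\frac{a^2}{4},\qquad \gamma(N)D_a=-D_{-a}\gamma(N).
\end{equation}
We also read from (\ref{DS}) that
\begin{equation}\label{killing}
\nabla_X\Phi=\pm\frac{i\kappa}{2}\gamma(X)\Phi\ \text{ for all }X\quad\Longrightarrow\quad D_{\mp n\kappa}\Phi=\frac H2\Phi.
\end{equation}

Fix four anticommuting Hermitian involutions $\tau_0,\dots,\tau_3$ of $\mathbb C^4$, and set
$$
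\VV=\SOm\otimes\mathbb C^4,\qquad c(X)=\gamma(X)\otimes\tau_0.
$$
We let $\nabla$ and $D^\SSi$ act on the first factor and the $\tau_i$ on the second. Put $T=\tau_1$, and let $Z$ be a constant real linear combination of $\tau_2$ and $\tau_3$ with $Z^2=1$. Then $T$ and $Z$ are parallel Hermitian involutions which anticommute with each other and with every $c(X)$. For a constant $k\geq0$, define
$$
\tn_X=\nabla_X+M_X,\qquad M_X=\frac12\big(c(KX)T+k\,c(X)Z\big),\qquad \tD=\sum_{i=1}^{n+1}c(e_i)\tn_{e_i}.
$$
The endomorphism $M_X$ is Hermitian. Taking commutators with it, we find that the induced connection on ${\rm End}(\VV)$ satisfies
\begin{equation}\label{tractor}
\begin{gathered}
\tn_X\big(c(Y)\big)=c(\nabla_XY)+K(X,Y)T+k\,g(X,Y)Z,\\
\tn_XT=c(KX),\qquad\tn_XZ=k\,c(X).
\end{gathered}
\end{equation}

The next formula is Witten's identity \cite{Witten} with a cosmological constant (see \cite{GHHP,Maerten}). We check it in our conventions. Along $\Sigma$, let $\alpha$ be the tangential part of $KN$, and let $\omega$ be the Hermitian involution $c(N)T$.

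\begin{lemma}\label{witten}
For every $\psi\in\Gamma(\VV)$,
\begin{multline*}
\int_\Omega\Big(|\tn\psi|^2-|\tD\psi|^2+\frac12\big\<\big(\mu+\tfrac{n(n+1)}2k^2+c(J)T\big)\psi,\psi\big\>\Big)\\
=\int_\Sigma\re\Big\<D^\SSi\psi-\frac12\big(H-P\omega+c(\alpha)T-nk\,c(N)Z\big)\psi,\psi\Big\>.
\end{multline*}
\end{lemma}

\begin{proof}
We work in an orthonormal frame and sum over repeated indices. Put $c_{ij}=c(e_i)c(e_j)+\delta_{ij}$ and $p=K-(\Tr K)g$. The endomorphisms
$$
Q_i=c_{ij}M_{e_j}=\frac12\big(c(pe_i)T-nk\,c(e_i)Z\big)
$$
are Hermitian, and $\nabla_iQ_i=\frac12c(J)T$. Moreover
$$
4M_{e_i}Q_i=|K|^2-(\Tr K)^2-n(n+1)k^2,
$$
because the mixed terms add up to $-nk(\Tr K)(TZ+ZT)=0$. The Schr\"odinger--Lichnerowicz formula reads $c_{ij}\nabla_i\nabla_j=R/4$. Hence the vector field $U$ with components $U_i=\re\<c_{ij}\tn_j\psi,\psi\>$ satisfies
$$
\dv U=\frac R4|\psi|^2+\frac12\<c(J)T\psi,\psi\>+\<c_{ij}\nabla_j\psi,\nabla_i\psi\>+2\re\<Q_i\psi,\nabla_i\psi\>.
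$$
On the other hand,
\begin{align*}
|\tn\psi|^2-|\tD\psi|^2&=\<c_{ij}\tn_j\psi,\tn_i\psi\>\\
&=\<c_{ij}\nabla_j\psi,\nabla_i\psi\>+2\re\<Q_i\psi,\nabla_i\psi\>+\<M_{e_i}Q_i\psi,\psi\>.
\end{align*}
So $\dv U$ is the integrand on the left side of the lemma. By (\ref{DS}) and $pN=\alpha-PN$, the integrand on the right side is $-g(U,N)$.
\end{proof}

\subsection{The tilted operator}

Let $u\in C^\infty(\Omega)$ satisfy $k|u|<\pi/2$. We associate with it
$$
W=\sqrt{1+|\nabla u|^2},\qquad v=\frac{\nabla u}{W},\qquad f=\frac{\sin(ku)}{k},\qquad V=W\cos(ku),
$$
where $f=u$ if $k=0$. Note that $\nabla f=Vv$ and $V^2=1+|\nabla f|^2-k^2f^2$. Consider the symmetric tensor
\begin{equation}\label{B}
B=VK-\nabla^2f+k^2fg=V\Big(K-\frac{\nabla^2u}{W}+\frac{k\tan(ku)}{W}(g+du^2)\Big)
\end{equation}
and the function
\begin{equation}\label{Theta}
\Theta=\dv v-\Tr K+K(v,v)-\frac{(n+1)k\tan(ku)}{W}.
\end{equation}
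For $k=0$, the equation $\Theta=0$ is the Jang equation. Since the inverse of $g+du^2$ is $g^{ij}-v^iv^j$, we have
\begin{equation}\label{trB}
\Tr B-B(v,v)=-V\Theta.
\end{equation}
Finally, define
$$
E=VT-c(\nabla f)+kfZ,\qquad c_v(X)=c(X)-g(X,v)T,
$$
and the {\it tilted Dirac--Witten operator}
$$
\mathcal D=\sum_{i=1}^{n+1}c_v(e_i)\tn_{e_i}-\frac\Theta2T=\tD-T\Big(\tn_v+\frac\Theta2\Big).
$$

\begin{lemma}\label{key}
We have $E^2=1$, $\tn_XE=c_v(BX)$ and $\mathcal DE+E\mathcal D=0$.
\end{lemma}

\begin{proof}
First, $E^2=V^2-|\nabla f|^2+k^2f^2=1$. By (\ref{tractor}),
$$
\tn_XE=c(BX)+\big(X(V)-K(X,\nabla f)\big)T.
$$
Differentiating $V^2$ gives $VX(V)=\nabla^2f(X,\nabla f)-k^2fX(f)$, that is,
\begin{equation}\label{dV}
X(V)=K(X,\nabla f)-B(X,v).
\end{equation}
This proves the second assertion. The Clifford relations give
\begin{gather*}
c_v(X)E+Ec_v(X)=2g(X,\nabla f)-2Vg(X,v)=0,\qquad TE+ET=2V,\\
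c_v(X)c_v(Y)+c_v(Y)c_v(X)=-2\big(g(X,Y)-g(X,v)g(Y,v)\big).
\end{gather*}
As $B$ is symmetric, we conclude from (\ref{trB}) that
\[
\mathcal DE+E\mathcal D=\sum_ic_v(e_i)c_v(Be_i)-V\Theta=-\Tr B+B(v,v)-V\Theta=0.\qedhere
\]
\end{proof}

Suppose now that $u_{|\Sigma}=0$. Along $\Sigma$ we write $\nabla u=(\sinh\rho)N$, so that $W=\cosh\rho$, and we introduce the Hermitian endomorphism $L=e^{-\rho\omega/2}$. Since $\omega$ anticommutes with $T$ and $c(N)$, and commutes with $c(X)$ for $X\in T\Sigma$, we have
\begin{equation}\label{boost}
E=LTL^{-1},\qquad Wc_v(N)=Lc(N)L^{-1},\qquad c_v(X)=Lc(X)L^{-1}\quad(X\in T\Sigma).
\end{equation}
We also set $h=H\cosh\rho+P\sinh\rho$. This function appears in the boundary computation of Yau \cite{Yau} (see also \cite{LY}). If $\Sigma$ is untrapped, then
\begin{equation}\label{h}
h\geq(H-|P|)W>0\qquad\text{and}\qquad h\geq\HH,
\end{equation}
the latter because $h^2-\HH^2=(H\sinh\rho+P\cosh\rho)^2$.

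\begin{proposition}\label{reilly}
Assume (\ref{dec}), let $k>\kappa$, and put $\delta=n(n+1)(k^2-\kappa^2)/8$. There is $\varepsilon_0>0$, depending only on $n$, $k$, $\kappa$ and $\sup|K|$, with the following property. Suppose that $0<\varepsilon\leq\varepsilon_0$ and that $u$ solves
\begin{equation}\label{jang}
\Theta=\varepsilon u\ \text{ on }\Omega,\qquad k|u|<\frac\pi2,\qquad u_{|\Sigma}=0.
\end{equation}
If $\mathcal D\psi=0$ and $E\psi=\pm\psi$, then $\eta=L^{-1}\psi_{|\Sigma}$ satisfies
\begin{equation}\label{reilly1}
\int_\Omega\Big(\frac{|\tn\psi|^2}{W^2}+\delta|\psi|^2\Big)\leq\int_\Sigma\Big\<D^\SSi\eta+\frac{nk}2c(N)Z\eta-\frac h2\eta,\eta\Big\>.
\end{equation}
\end{proposition}

\begin{proof}
We treat the two sides of Lemma \ref{witten} in turn. From $\mathcal D\psi=0$ we get
$$
|\tD\psi|^2=\Big|\tn_v\psi+\frac\Theta2\psi\Big|^2=|\tn_v\psi|^2+\frac\Theta2v(|\psi|^2)+\Theta\<M_v\psi,\psi\>+\frac{\Theta^2}{4}|\psi|^2.
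$$
Since $1-|v|^2=W^{-2}$ and $\Theta$ vanishes on $\Sigma$, an integration by parts yields
$$
\int_\Omega\big(|\tn\psi|^2-|\tD\psi|^2\big)\geq\int_\Omega\Big(\frac{|\tn\psi|^2}{W^2}+\Big(\frac{v(\Theta)+\Theta\dv v}{2}-\frac{\Theta^2}{4}\Big)|\psi|^2-\Theta\<M_v\psi,\psi\>\Big).
$$
Here $v(\Theta)=\varepsilon|\nabla u|^2/W\geq0$. Also $\Theta\tan(ku)\geq0$, so that (\ref{Theta}) gives
$$
\Theta\dv v\geq\Theta^2-|\Theta|\,|\Tr K-K(v,v)|.
$$
Because $|v|<1$, the terms of order zero are bounded below by $-C|\Theta||\psi|^2$, where $C>0$ depends only on $n$, $k$ and $\sup|K|$. As $|\Theta|\leq\varepsilon\pi/(2k)$, they are at least $-\delta|\psi|^2$ if we take $\varepsilon_0=2k\delta/(C\pi)$. By (\ref{dec}), the curvature term in Lemma \ref{witten} is at least $2\delta|\psi|^2$. The left side of Lemma \ref{witten} therefore dominates the left side of (\ref{reilly1}).

On $\Sigma$ we have $T\eta=\pm\eta$ by (\ref{boost}). For any vector $Y$ the endomorphism $c(Y)T$ anticommutes with $T$, so $\<c(Y)T\eta,\eta\>=0$. In particular $\<\omega\eta,\eta\>=0$. Since $L^2=\cosh\rho-(\sinh\rho)\omega$, it follows that
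\begin{equation}\label{norm}
|\psi|^2=W|\eta|^2,\qquad\<(H-P\omega)\psi,\psi\>=h|\eta|^2.
\end{equation}
If an endomorphism $S$ anticommutes with $\omega$, then $LSL=S$. This applies to $c(N)Z$, and to $c(X)T$ for $X\in T\Sigma$. Hence
$$
\<c(N)Z\psi,\psi\>=\<c(N)Z\eta,\eta\>,\qquad\<c(X)T\psi,\psi\>=0\quad(X\in T\Sigma),
$$
and the term containing $\alpha$ drops out. Lastly, $D^\SSi$ anticommutes with $\omega$, whence
$$
D^\SSi\psi=L^{-1}D^\SSi\eta+\frac12c(\nabla^\Sigma\rho)T\psi
$$
and $\<D^\SSi\psi,\psi\>=\<D^\SSi\eta,\eta\>$. Thus the right sides of Lemma \ref{witten} and of (\ref{reilly1}) agree.
\end{proof}

\subsection{The boundary estimate}\label{bvp}

In this subsection we assume that (\ref{dec}) holds, that $\Sigma$ is untrapped, and that $a\in\mathbb R$ and $b\geq0$ satisfy $a^2+b^2>n^2\kappa^2$. We define $k>\kappa$ and $Z$ by
$$
nk=\sqrt{a^2+b^2},\qquad nkZ=a\tau_2+b\tau_3,
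$$
and we suppose that $u$ solves (\ref{jang}) for some $0<\varepsilon\leq\varepsilon_0$. Following the scheme of \cite{HM,HMR2}, we solve a local boundary problem and complete a square.

The Hermitian involution $\chi=c(N)\tau_3$ commutes with $T$. It anticommutes with $c(N)$ and with the self-adjoint operator
$$
\mathcal A=D^\SSi+\frac a2c(N)\tau_2.
$$
Let $\Pi_\pm=\frac12(1\pm\chi)$, let $\VV_\pm\subset\VV_{|\Sigma}$ be their images, and write $\eta_\pm=\Pi_\pm\eta$. Then (\ref{reilly1}) becomes
\begin{equation}\label{reilly2}
\int_\Omega\Big(\frac{|\tn\psi|^2}{W^2}+\delta|\psi|^2\Big)\leq\int_\Sigma\Big(2\re\<\mathcal A\eta_+,\eta_-\>-\frac{h-b}2|\eta_+|^2-\frac{h+b}2|\eta_-|^2\Big).
\end{equation}

\begin{lemma}\label{solve}
For every $\xi\in\Gamma(\VV_+)$ there is a unique smooth section $\psi$ of $\VV$ with
$$
\mathcal D\psi=0\ \text{ on }\Omega,\qquad\Pi_+L^{-1}\psi=\xi\ \text{ along }\Sigma.
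$$
If $T\xi=\xi$, then $E\psi=\psi$ on $\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{key} and (\ref{boost}), if $\psi$ is a solution with datum $\xi$, then $E\psi$ is a solution with datum $T\xi$. So if $\xi=0$, both sections $(1\pm E)\psi$ satisfy (\ref{reilly2}) with $\eta_+=0$, and they vanish. This proves uniqueness, and with it the last assertion.

For existence it suffices to show that the problem is elliptic of index zero. Let $D=\sum_ic(e_i)\nabla_{e_i}$. For $s\in[0,1]$, define $\rho_s$ by $\tanh\rho_s=s\tanh\rho$, put $L_s=e^{-\rho_s\omega/2}$, and consider
$$
\big(D-sT\nabla_v,\ \Pi_+L_s^{-1}\big):H^1(\Omega,\VV)\longrightarrow L^2(\Omega,\VV)\oplus H^{1/2}(\Sigma,\VV_+).
$$
The principal symbol is $ic_{sv}(X)$, which is invertible for $X\neq0$ since $|sv|<1$. The last two identities of (\ref{boost}) hold with $sv$, $L_s$ and $\cosh\rho_s$ in place of $v$, $L$ and $W$. After conjugation by $L_s$, the model equation on the inward half-line for a nonzero $X\in T\Sigma$ is therefore
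$$
\eta'=(\cosh\rho_s)\,ic(N)c(X)\eta.
$$
Its decaying solutions start in the $-|X|$-eigenspace of $ic(N)c(X)$. Since $\chi$ exchanges the two eigenspaces of $ic(N)c(X)$, the projection $\Pi_+$ maps each of them isomorphically onto $\VV_+$. This is the Lopatinski--Shapiro condition. By \cite[Section 20.1]{Hor} we have a continuous family of Fredholm operators, and solutions with smooth data are smooth.

For $s=0$ we get $D$ with the chirality condition $\Pi_+\psi=0$. This problem is self-adjoint, because $c(N)$ exchanges $\VV_+$ and $\VV_-$, so its index is zero. For $s=1$ we get our problem up to a term of order zero, which does not affect the index.
\end{proof}

The matrices $\tau_0\tau_2$ and $\tau_0\tau_3$ are unitary with square $-1$. They commute with $\tau_1$ and anticommute with each other. We can thus fix a unit vector $z\in\mathbb C^4$ with $\tau_1z=z$ and $\tau_0\tau_2z=iz$, and then $\tau_0\tau_3z\perp z$.

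\begin{proposition}\label{defect}
Given $\varphi\in\Gamma(\SSi)$, let $\psi$ be the solution of Lemma \ref{solve} for $\xi=\sqrt2\,\Pi_+(\varphi\otimes z)$. Then $E\psi=\psi$, $|\xi|=|\varphi|$, $|\mathcal A\xi|=|D_a\varphi|$, and
\begin{multline}\label{defect1}
\int_\Omega\frac{|\tn\psi|^2}{W^2}+\int_\Sigma\frac{h-\HH}{2}|\eta|^2+\int_\Sigma\frac{\HH+b}{2}\Big|\eta_--\frac{2\mathcal A\xi}{\HH+b}\Big|^2\\
\leq2\int_\Sigma\Big(\frac{|D_a\varphi|^2}{\HH+b}-\frac{\HH-b}{4}|\varphi|^2\Big).
\end{multline}
\end{proposition}

\begin{proof}
We have $T\xi=\xi$, so $E\psi=\psi$. As $\chi(\varphi\otimes z)=\gamma(N)\varphi\otimes\tau_0\tau_3z$ is orthogonal to $\varphi\otimes z$, we get $|\xi|=|\varphi|$. For the same reason $\mathcal A\xi=\sqrt2\,\Pi_-(D_a\varphi\otimes z)$ has norm $|D_a\varphi|$. Expanding the square shows that (\ref{defect1}) is (\ref{reilly2}) with $\eta_+=\xi$ and with the term $\delta|\psi|^2$ dropped.
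\end{proof}

\section{Untrapped boundaries of initial data sets}

\subsection{The Jang equation with a cosmological term}

It remains to solve (\ref{jang}). We adapt the treatment of the regularized Jang equation in \cite{SY,Yau,Eich}. The new term has the favorable sign in each estimate.

\begin{proposition}\label{exist}
If $\Sigma$ is untrapped, then for all $k>0$ and $\varepsilon>0$ problem (\ref{jang}) has a smooth solution, and
\begin{equation}\label{C0}
(n+1)k\tan(k|u|)\leq\sup_\Omega|\Tr K|.
\end{equation}
\end{proposition}

\begin{proof}
For $s\in[0,1]$ consider the equation
\begin{equation}\label{cont}
\mathcal J_s(u):=(g^{ij}-v^iv^j)\Big(\frac{\nabla^2_{ij}u}{W}-sK_{ij}\Big)=\frac{(n+1)k\tan(ku)}{W}+\varepsilon u,
\end{equation}
with $u_{|\Sigma}=0$ and $k|u|<\pi/2$. For $s=1$ this is (\ref{jang}), and for $s=0$ it is solved by $u=0$. The linearized operator is elliptic and its coefficient of order zero is negative. Hence the set of $s$ for which there is a smooth solution is open. We show that it is closed by means of estimates independent of $s$.

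At a positive maximum of $u$ we have $W=1$ and $\Delta u\leq0$, so $(n+1)k\tan(ku)\leq|\Tr K|$. A negative minimum is handled in the same way. This gives (\ref{C0}), which keeps $k|u|$ away from $\pi/2$.

Let $d$ be the distance to $\Sigma$. Since $\Delta d=-H$ on $\Sigma$, there is a collar $\{d\leq d_0\}$ on which $d$ is smooth and $-\Delta d>|\Tr K-K(\nabla d,\nabla d)|$. For $m>0$ and $m'=m/\sqrt{1+m^2}$ we have
$$
\mathcal J_s(\pm md)=\pm m'\Delta d-s\big(\Tr K-m'^2K(\nabla d,\nabla d)\big).
$$
Choose $m\geq\pi/(2kd_0)$ so large that $\mathcal J_s(md)<0<\mathcal J_s(-md)$ on the collar for all $s$. A positive maximum of $u-md$ on the collar would be interior. At that point $\mathcal J_s(u)\leq\mathcal J_s(md)<0$ and $u>0$, contrary to (\ref{cont}). So $u\leq md$, and likewise $u\geq-md$. Thus $|\nabla u|\leq m$ on $\Sigma$.

Suppose that $W$ attains its maximum at an interior point. Since $\nabla_vv=(\nabla W-v(W)v)/W$, at this point we have $\nabla_vv=0$ and $\dv(\nabla_vv)\leq0$, and $\nabla v=\nabla^2u/W$ is symmetric. The Ricci identity gives
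$$
v(\dv v)=\dv(\nabla_vv)-\Tr(\nabla v\circ\nabla v)-\Ric(v,v)\leq-\Ric(v,v).
$$
Now $\mathcal J_s(u)=\dv v-s\Tr K+sK(v,v)$. Differentiating (\ref{cont}) along $v$ at the same point, we obtain
$$
\varepsilon\frac{|\nabla u|^2}{W}\leq\Big(\frac{(n+1)k^2}{W\cos^2(ku)}+\varepsilon\Big)v(u)\leq-\Ric(v,v)-s\,v(\Tr K)+s(\nabla_vK)(v,v).
$$
The right side is bounded in terms of $g$ and $K$, so $|\nabla u|$ is bounded on $\Omega$.

Equation (\ref{cont}) is therefore uniformly elliptic. The global H\"older estimate for the gradient \cite[Chapter 13]{GT} and the Schauder estimates \cite[Chapter 6]{GT} bound all derivatives of $u$, and closedness follows.
\end{proof}

\subsection{Proof of Theorem \ref{integral}}\label{proof}

If $a^2+b^2>n^2\kappa^2$, Proposition \ref{exist} provides the function $u$ required in Section \ref{bvp}. The left side of (\ref{defect1}) is nonnegative by (\ref{h}), which proves (\ref{holo}). If $a^2+b^2=n^2\kappa^2$, we apply this to $(a,b')$ and let $b'\downarrow b$.

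Suppose that $(\Omega,g,K)$ is a $\kappa$-model. Then $\Sigma$ lies in the totally geodesic slice $\{t=0\}$, which is isometric to $(\Omega,\what g)$. So $g$ and $\what g$ induce the same metric on $\Sigma$, and $\HH=|\what H|$, where $\what H$ is the mean curvature for $\what g$. By (\ref{killing}) for $\what g$ and by (\ref{Da}), one of the nowhere vanishing fields $\Phi_{|\Sigma}$ and $\gamma(N)\Phi_{|\Sigma}$ achieves equality in (\ref{holo}) for $(a,b)=(n\kappa,0)$.

Conversely, assume that $\varphi\neq0$ achieves equality for $(a,b)=(n\kappa,0)$. Since (\ref{holo}) holds on each component of $\Sigma$ separately, we may suppose that $\varphi$ vanishes outside one component $\Sigma_0$.

\medskip

{\it Step 1: approximate solutions.} Choose $k_j>\kappa$ decreasing to $\kappa$. We apply Propositions \ref{exist} and \ref{defect} with $(a,b)=(nk_j,0)$, so that $Z=\tau_2$, and we mark the resulting objects with the index $j$. The right side of (\ref{defect1}) tends to zero. Hence
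$$
r_j:=|\tn^j\psi_j|/W_j\longrightarrow0\quad\text{in }L^2(\Omega).
$$
The two boundary terms on the left of (\ref{defect1}) show that $\int_\Sigma h_j|\eta_j|^2$ is bounded and that $\int_{\Sigma\setminus\Sigma_0}h_j|\eta_j|^2\to0$. With (\ref{h}) and (\ref{norm}) we get
\begin{equation}\label{bdry}
\int_\Sigma|\psi_j|^2\leq C,\qquad\int_{\Sigma\setminus\Sigma_0}|\psi_j|^2\longrightarrow0,\qquad|\psi_j|^2\geq W_j|\varphi|^2\ \text{ on }\Sigma.
\end{equation}

Differentiating $E\psi=\psi$ gives $c_v(BX)\psi=(1-E)\tn_X\psi$. The operator norm of $E$ is at most $3W$, and $|c_v(Y)\psi|\geq(1-|v|)|Y||\psi|\geq|Y||\psi|/(2W^2)$. Therefore
\begin{equation}\label{Bsmall}
|B_j|\,|\psi_j|\leq8W_j^4r_j.
\end{equation}
Consider the sections $\sigma_j=(V_j,\nabla f_j,f_j)$ of $\mathbb R\oplus T\Omega\oplus\mathbb R$. By (\ref{B}) and (\ref{dV}),
\begin{equation}\label{system}
dV_j=K(\nabla f_j,\cdot)-B_j(v_j,\cdot),\qquad\nabla^2f_j=V_jK+k_j^2f_jg-B_j.
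\end{equation}
In particular $|\nabla\sigma_j|\leq C|\sigma_j|+2|B_j|$. Note also that a bound on $|\sigma_j|$ at a point implies a bound on $W_j=V_j/\cos(k_ju_j)$ there, for all large $j$. This follows from (\ref{C0}) if $\kappa>0$, and from $\cos^2(k_ju_j)=1-k_j^2f_j^2$ if $\kappa=0$.

\medskip

{\it Step 2: passage to the limit.} We have no uniform gradient bound for $u_j$, so we truncate. Put
$$
F_j=\log(1+|\sigma_j|)+\big|\log|\psi_j|\big|\in[0,\infty].
$$
On $\Sigma$ we have $|\sigma_j|\leq\sqrt2\,W_j$. Apply (\ref{bdry}) and Chebyshev's inequality on an open subset of $\Sigma$ where $|\varphi|$ has a positive lower bound. This gives constants $\ell_0$ and $m_0>0$ such that, for every $j$, the set $\{F_j\leq\ell_0\}\cap\Sigma$ has $n$-dimensional measure at least $m_0$.

For $\ell>0$, the function $F_j^\ell=\min(F_j,\ell)$ is Lipschitz. On $\{F_j<\ell\}$ the quantities $|\sigma_j|$, $W_j$, $|\psi_j|$ and $|\psi_j|^{-1}$ are bounded in terms of $\ell$ for large $j$. By Step 1 we get, almost everywhere on this set,
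\begin{equation}\label{dF}
|dF_j^\ell|\leq\frac{|\nabla\sigma_j|}{1+|\sigma_j|}+\frac{|\nabla\psi_j|}{|\psi_j|}\leq C_1+C(\ell)\,r_j,
\end{equation}
where $C_1$ depends neither on $j$ nor on $\ell$. Outside this set $dF_j^\ell=0$ almost everywhere.

Fix $\ell=\ell_0+C_1\,{\rm diam}(\Omega)+2$. Along a subsequence, $F_j^\ell$ converges to a function $F$, weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$ and $L^2(\Sigma)$. By (\ref{dF}), $F$ is $C_1$-Lipschitz, and by the choice of $\ell_0$ we have $\min_\Sigma F\leq\ell_0$. Hence $F\leq\ell-2$, and the measure of $\{F_j>\ell-1\}$ tends to zero both in $\Omega$ and in $\Sigma$. The cut-off functions $\zeta_j=\min(1,\ell-F_j^\ell)$ therefore tend to $1$ in measure on $\Omega$ and on $\Sigma$. Moreover, by (\ref{dF}) and (\ref{Bsmall}),
$$
d\zeta_j\to0,\qquad\zeta_jB_j\to0,\qquad\zeta_j\tn^j\psi_j\to0\qquad\text{in }L^2(\Omega).
$$
It follows that $\zeta_j\sigma_j$ and $\zeta_j\psi_j$ are bounded in $L^\infty\cap H^1$. Along a further subsequence they converge weakly in $H^1$, almost everywhere, and in $L^2(\Sigma)$. By (\ref{system}), the limits have the form $(V,\nabla f,f)$ and $\psi$, with
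\begin{equation}\label{limit}
dV=K(\nabla f,\cdot),\qquad\nabla^2f=VK+\kappa^2fg,\qquad\tn\psi=0,
\end{equation}
where from now on $\tn$ is defined with $k=\kappa$. These equations show inductively that $V$, $f$ and $\psi$ lie in every Sobolev space, so they are smooth up to the boundary. In the limit we also have
$$
V\geq0,\qquad V^2=1+|\nabla f|^2-\kappa^2f^2,\qquad f_{|\Sigma}=0,\qquad|\psi|\geq e^{-\ell},
$$
and $\kappa|f|<1$ by (\ref{C0}). By (\ref{bdry}), $\psi$ vanishes on $\Sigma\setminus\Sigma_0$. So $\Sigma=\Sigma_0$ is connected.

\medskip

{\it Step 3: the graph.} Put $u=\kappa^{-1}\arcsin(\kappa f)$, or $u=f$ if $\kappa=0$. Then $V=W\cos(\kappa u)$, and (\ref{limit}) says that the tensor $B$ attached to $u$ vanishes:
\begin{equation}\label{graph}
WK=\nabla^2u-\kappa\tan(\kappa u)(g+du^2).
\end{equation}
Define
$$
\what g=\frac{g+du^2}{\cos^2(\kappa u)},\qquad g_{\mathcal E}=-dt^2+\cos^2(\kappa t)\,\what g.
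$$
The graph of $u$ has induced metric $g$, and its future unit normal satisfies $e_0(t)=W$. The Hessian of $t$ for $g_{\mathcal E}$ is $\kappa\tan(\kappa t)(g_{\mathcal E}+dt^2)$. Its restriction to the graph equals $\nabla^2u-WK_0$, where $K_0$ is the second fundamental form. Comparing with (\ref{graph}), we find $K_0=K$.

\medskip

{\it Step 4: the Killing spinor.} Let $\mathcal T\subset{\rm End}(\VV)$ be the real bundle spanned by $T$, $Z$ and the $c(X)$, with the scalar product $q$ given by $xy+yx=-2q(x,y)$. By (\ref{tractor}), $\tn$ is a metric connection on $\mathcal T$. With $T_u=WT-c(\nabla u)$, the sections
$$
E=\cos(\kappa u)T_u+\sin(\kappa u)Z,\qquad\what Z=\cos(\kappa u)Z-\sin(\kappa u)T_u
$$
are orthogonal, with $q(E,E)=q(\what Z,\what Z)=-1$. By Lemma \ref{key}, $E$ is parallel. Set
$$
\theta(X)=\frac{c(X)}{\cos(\kappa u)}-X(u)E+\tan(\kappa u)X(u)\what Z.
$$
From $q(c(X),E)=-\cos(\kappa u)X(u)$ and $q(c(X),\what Z)=\sin(\kappa u)X(u)$, we see that $\theta$ is an isometry from $(T\Omega,\what g)$ onto the orthogonal complement of $E$ and $\what Z$. Differentiating $\what Z=(Z-\sin(\kappa u)E)/\cos(\kappa u)$ gives $\tn\what Z=\kappa\theta$. Regard $c$ and $\theta$ as one-forms with values in $\mathcal T$. Then $d^{\tn}c=0$ by (\ref{tractor}), and so
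$$
d^{\tn}\theta=\kappa\tan(\kappa u)\,du\wedge\Big(\frac{c}{\cos(\kappa u)}-\theta\Big)=0.
$$
The projection of $\tn$ to $\theta(T\Omega)$ is thus metric and torsion free, and we obtain
\begin{equation}\label{hat}
\tn_X\big(\theta(Y)\big)=\theta(\what\nabla_XY)+\kappa\,\what g(X,Y)\what Z,\qquad\tn_XE=0,\qquad\tn_X\what Z=\kappa\,\theta(X).
\end{equation}

Now consider the following section of the spin group of $\mathcal T$, the product of a boost and a rotation:
$$
G=\frac{1+W-c(\nabla u)T}{\sqrt{2+2W}}\;e^{\kappa uZT/2}.
$$
It satisfies $GTG^{-1}=E$, $GZG^{-1}=\what Z$ and $Gc(\beta X)G^{-1}=\theta(X)$, where $\beta$ multiplies $\nabla u$ by $W/\cos(\kappa u)$ and the vectors orthogonal to $\nabla u$ by $1/\cos(\kappa u)$. We use the isometry $\beta:(T\Omega,\what g)\to(T\Omega,g)$ to identify the two spinor bundles, so that $\what\gamma(X)=\gamma(\beta X)$.

By (\ref{hat}), and by (\ref{tractor}) for the data $(\what g,0)$, the connections $G^{-1}\circ\tn_X\circ G$ and $\what\nabla_X+\frac\kappa2c(\beta X)Z$ on $\VV$ induce the same connection on $\mathcal T$. Each differs from $\nabla$ by a one-form with values in $\mathfrak{spin}(\mathcal T)$, which acts faithfully on $\mathcal T$. So they coincide, and $\what\psi=G^{-1}\psi\neq0$ satisfies
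$$
\what\nabla_X\what\psi=-\frac\kappa2\big(\what\gamma(X)\otimes\tau_0\tau_2\big)\what\psi.
$$
The eigenvalues of $\tau_0\tau_2$ are $\pm i$. A nonzero component of $\what\psi$ in an eigenbasis is the required spinor field $\Phi$, and $(\Omega,g,K)$ is a $\kappa$-model.
\qed

\subsection{Proof of Theorem \ref{main}}

Write $\lambda_1=\lambda_1(D^{\Sigma_0})$ and $h_0=\inf_{\Sigma_0}\HH$. Choose $\varphi\neq0$, supported on $\Sigma_0$, with $D^\SSi\varphi=\lambda_1\varphi$. By (\ref{Da}) and Theorem \ref{integral},
$$
\frac1{h_0}\Big(\lambda_1^2+\frac{n^2\kappa^2}{4}\Big)\int_\Sigma|\varphi|^2\geq\int_\Sigma\frac{|D_{n\kappa}\varphi|^2}{\HH}\geq\frac14\int_\Sigma\HH\,|\varphi|^2\geq\frac{h_0}4\int_\Sigma|\varphi|^2,
$$
which is (\ref{eigen}). If equality holds, Theorem \ref{integral} shows that the data are a $\kappa$-model with connected boundary. Moreover $\HH=h_0$ on $\{\varphi\neq0\}$, and this set is dense in $\Sigma_0$ by unique continuation.

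Conversely, consider a $\kappa$-model for which $\HH=|\what H|$ is constant on $\Sigma_0$. By (\ref{killing}) and (\ref{Da}), we have $(D^\SSi)^2\Phi=\frac14(\HH^2-n^2\kappa^2)\Phi$ on $\Sigma_0$. So (\ref{eigen}) is an equality.
\qed

\subsection{Rigidity for spherical boundaries}

Let $\mathbb M_\kappa$ be the complete simply connected $(n+1)$-manifold of constant curvature $-\kappa^2$. We view it as a totally geodesic slice of anti-de Sitter space, or of Minkowski space if $\kappa=0$. For $\kappa=0$, the next result goes back to \cite{R1} when $n=2$; see \cite{C1} for all dimensions.

\begin{corollary}\label{sphere}
Let $(\Omega,g,K)$ be as in Theorem \ref{main}, with $n\geq2$. Suppose that a boundary component $\Sigma_0$ is isometric to the round sphere of radius $r$, and that $\HH\geq n\sqrt{\kappa^2+r^{-2}}$ on $\Sigma_0$. Then $(\Omega,g)$ embeds isometrically, with second fundamental form $K$, in anti-de Sitter space (Minkowski space if $\kappa=0$). Its image is a graph over a geodesic ball of $\mathbb M_\kappa$ and has the same boundary as this ball.
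\end{corollary}

\begin{proof}
As $\lambda_1(D^{\Sigma_0})=n/(2r)$, equality holds in (\ref{eigen}). So the data are a $\kappa$-model, $\Sigma=\Sigma_0$, and $|\what H|=n\sqrt{\kappa^2+r^{-2}}$. The inward normals of $\Sigma$ in the graph and in the slice $\{t=0\}$ have scalar product $W$, so $H=W\what H$ and $\what H>0$. We must show that $(\Omega,\what g)$ is a geodesic ball.

The data $(\Omega,\what g,0)$ satisfy the hypotheses of Theorem \ref{integral}. Every $\varphi$ in the kernel of $(D^\SSi)^2-n^2/(4r^2)$ achieves equality for $(a,b)=(n\kappa,0)$. This kernel is spanned by the Killing spinors of the sphere and has dimension $2\,{\rm rank}\,\SSi$. We run Steps 1 and 2 of Section \ref{proof} for these data. By (\ref{C0}) we have $u_j=0$, so $E_j=T$ and $L_j=1$. Each $\varphi$ thus yields a parallel section $\psi$ with $T\psi=\psi$ and $\Pi_+\psi=\sqrt2\,\Pi_+(\varphi\otimes z)$. The bundle $\ker(T-1)$ has rank $2\,{\rm rank}\,\SSi$, so it is trivialized by parallel sections. Taking components along $z$, we see that the spinor bundle of $\what g$ is trivialized by Killing spinors with Killing number $-i\kappa/2$. Hence $\what g$ has constant curvature $-\kappa^2$.

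By the Gauss equation, the second fundamental form of $\Sigma$ in $(\Omega,\what g)$ has squared norm $\what H^2/n$, so $\Sigma$ is umbilical. We can therefore glue to $(\Omega,\what g)$ the exterior of the geodesic sphere of intrinsic radius $r$ in $\mathbb M_\kappa$, and obtain a smooth complete manifold of constant curvature. The exterior region is simply connected. It lifts to the universal cover $\mathbb M_\kappa$ as a disjoint union of unbounded regions with compact boundary, one for each sheet. Since $\mathbb M_\kappa$ has one end, the covering is trivial. Thus $\Sigma$ is a compact umbilical hypersurface of $\mathbb M_\kappa$, and $(\Omega,\what g)$ is the ball that it bounds.
\end{proof}

\subsection{Upper bounds for the mean curvature vector}

The hyperspherical radius ${\rm Rad}(\Sigma_0)$ is the supremum of the radii of the round $n$-spheres to which $\Sigma_0$ admits a $1$-Lipschitz map of nonzero degree.

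\begin{corollary}\label{fillin}
Under the hypotheses of Theorem \ref{main}, with $n\geq2$,
$$
\inf_{\Sigma_0}\HH\leq n\sqrt{\kappa^2+{\rm Rad}(\Sigma_0)^{-2}}\qquad\text{and}\qquad\int_{\Sigma_0}\HH\leq C(\Sigma_0)+n\kappa\,{\rm vol}(\Sigma_0),
$$
where $C(\Sigma_0)$ depends only on the metric and the spin structure of $\Sigma_0$.
\end{corollary}

\begin{proof}
B\"ar \cite{B1} proved that $\lambda_1(D^{\Sigma_0})\leq n/(2\,{\rm Rad}(\Sigma_0))$ for every closed connected spin manifold. Together with (\ref{eigen}) this gives the first bound. For the second, use a partition of unity to fix finitely many sections $\varphi_i$ of $\SSi$ over $\Sigma_0$ with $\sum_i|\varphi_i|^2=1$. Summing (\ref{holo}) with $(a,b)=(0,n\kappa+1)$, we get
\[
\int_{\Sigma_0}\HH\leq(n\kappa+1)\,{\rm vol}(\Sigma_0)+4\sum_i\int_{\Sigma_0}|D^\SSi\varphi_i|^2.\qedhere
\]
\end{proof}

For $K=0$, such bounds are due to Brendle--Tsiamis--Wang \cite{BTW}, after Gromov, and to B\"ar \cite{B2}. For $\kappa=0$, both were proved in \cite{R2} when $n\leq6$, and the first one in \cite{C1} for all $n$. Our last result extends the comparison inequalities of \cite{HM,HMR1,HMR2}.

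\begin{corollary}\label{liuyau}
Under the hypotheses of Theorem \ref{main}, suppose that $\Sigma_0$ has an isometric immersion in $\mathbb M_\kappa$, with mean curvature $H_0$, which induces its spin structure. If $d_o$ is the distance to a point $o\in\mathbb M_\kappa$, then
$$
\int_{\Sigma_0}\HH\cosh(\kappa d_o)\leq\int_{\Sigma_0}\frac{H_0^2}{\HH}\cosh(\kappa d_o).
$$
\end{corollary}

\begin{proof}
Let $\Phi_1,\dots,\Phi_m$ be the solutions of $\nabla_X\Phi=\frac{i\kappa}2\gamma(X)\Phi$ on $\mathbb M_\kappa$ which extend an orthonormal basis of spinors at $o$. In a parallel frame along a unit speed geodesic issuing from $o$ with velocity $e$, we have $\Phi_l=\exp\big(\frac{\kappa d_o}{2}i\gamma(e)\big)\Phi_l(o)$. Since $i\gamma(e)$ is a traceless Hermitian involution, $\sum_l|\Phi_l|^2=m\cosh(\kappa d_o)$. By (\ref{killing}), the restrictions to $\Sigma_0$ satisfy $|D_a\Phi_l|=\frac12|H_0||\Phi_l|$ for one of the values $a=\pm n\kappa$. It remains to sum (\ref{holo}), with $b=0$, over $l$.
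\end{proof}

\end{document}
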